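\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\DD}{D^{(2)}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sn}[1]{\lVert #1\rVert_\infty}
\numberwithin{equation}{section}

\title{Second-Order $p$-Poincar\'e Inequalities in the Convex Distance,\\ with Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the convex and Wasserstein distances between a vector of Poisson functionals and a Gaussian vector, using only $(2+\epsilon)$-moments of the add-one costs. No terms are needed beyond those that (Trauthwein 2024) uses for smooth test functions, and the second-order terms appear raised to a power, which exceeds one for moments of order between $2$ and $4$. For stabilizing functionals, moments of order $r\in(2,3]$ then give the rate $t^{1-r/2}$. This exponent is optimal, and it improves on the known bounds already in dimension one. We apply the result to power-weighted edge-lengths of the Gilbert graph.
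\end{abstract}

\noindent\textbf{Keywords:} Berry--Esseen Bound; Convex Distance; Gilbert Graph; Malliavin Calculus; Poincar\'e Inequality; Poisson Process; Stein's Method.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 60F05, 60H07, 60G55, 60D05

\section{Introduction}

This paper proves Berry--Esseen bounds over convex sets for vectors of Poisson functionals, under moment conditions of the same order as those for sums of independent vectors. Let $\eta$ be a Poisson measure on a $\sigma$-finite space $(\X,\lambda)$ and let $F=(F_1,\dots,F_m)$ be a function of $\eta$. Its first and second \textbf{add-one costs} are
\begin{equation}
D_xF:=F(\eta+\delta_x)-F(\eta),\qquad \DD_{x,y}F:=D_y(D_xF).
\end{equation}
A \textbf{second-order Poincar\'e inequality} estimates the distance from $F$ to a Gaussian by integrated moments of these two quantities.

On the Poisson space, such inequalities go back to Last, Peccati and Schulte \cite{LPS16}, who treated $m=1$ with fourth moments. Trauthwein \cite{Tra22} lowered the order of the moments to $2p$, with $p\in(1,2]$, and Trauthwein and Yukich \cite{TY26} recently shortened the fourth-moment bound. In all three works the Kolmogorov distance requires terms that are absent from the Wasserstein bound. For vectors, Schulte and Yukich \cite{SY19} reached the \textbf{convex distance}, at the price of additional terms that contain sixth moments. Related estimates are found in \cite{LRPY22}, in \cite{KP23} for binomial input, and in \cite{FK22} for the Wasserstein distance and multiple integrals. The work closest to ours is \cite{Tra24}. It obtains multivariate bounds with $2p$-moments in the smooth distances $d_2$ and $d_3$, and leaves the convex distance open.

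Our main result, Theorem~\ref{thm:main}, strengthens \cite[Thm.~1]{Tra24} in two ways. First, it holds in the convex and Wasserstein distances, with no additional term and no logarithmic loss. Second, the terms containing $\DD F$ are raised to the power $\min\{p,p/(2p-2)\}$. To see the effect, consider a \textbf{stabilizing} functional with variance of order $t$, whose add-one costs have moments of order $r\in(2,4)$. The bounds of \cite{Tra22,Tra24} give the rate $t^{-(r-2)/r}$, and \cite[Section~1.2]{Tra22} asks whether such a rate is optimal. Theorem~\ref{thm:stab} gives $t^{-(r-2)/2}$ for $r\le3$. In particular, third moments suffice for the rate $t^{-1/2}$. For the \textbf{Gilbert graph}, Theorem~\ref{thm:gil} improves both the distance and the rate in the applications of \cite{Tra24}, and a lower bound shows that our exponents are sharp.

The proof stays within the \textbf{Malliavin--Stein method} \cite{PSTU10,PZ10}, but it avoids the recursion of \cite{SY19}. Integration by parts produces a non-local operator with random coefficients, which is usually compared with the Laplacian by Taylor expansion. We instead freeze the coefficients and solve the Stein equation of this operator \emph{exactly}. The operator need not generate a Markov semigroup, but the equation can still be solved for \textbf{band-limited} test functions. The solution is bounded and is Lipschitz in the coefficients, uniformly in the bandwidth. What remains is to measure how the coefficients react to one more point, and this involves only $DF$ and $\DD F$.

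Several ingredients have precedents. Solving Stein equations by a semigroup is due to Barbour \cite{Bar90} and G\"otze \cite{Got91}. Deterministic non-local Stein operators are studied in \cite{AH19}, and perturbations of Stein operators in \cite{BCX07}. Smoothing by band-limited kernels is classical \cite{BR76}, and Tikhomirov \cite{Tik80} combined Stein's method with Fourier analysis. On the Wiener space, a second integration by parts is used to improve rates in \cite{NP15}.

\medskip
\textit{Plan of the paper.} Section~\ref{sec:main} states the main result and Section~\ref{sec:app} its applications. Their proofs occupy Sections~\ref{sec:proof} and~\ref{sec:proofapp}. Appendix~\ref{sec:appendix} lists the facts from Malliavin calculus on which we rely.

\section{Main Result}\label{sec:main}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean (Hilbert--Schmidt) norm and inner product of vectors, matrices and higher tensors. For a random vector $Z$, let $\norm{Z}_{L^r}$ be the $L^r(\p)$-norm of $|Z|$. For a function $f$ on $\R^m$, let $\sn f:=\sup_z|f(z)|$. Throughout, $N\sim\mathcal N(0,I)$ is a standard Gaussian vector in $\R^m$.

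We use four distances of the form $\sup_h|\E h(F)-\E h(X)|$. The function $h$ ranges over
\begin{itemize}[itemsep=0pt]
\item indicators of convex Borel sets, for the convex distance $d_c$;
\item $1$-Lipschitz functions, for the Wasserstein distance $d_W$;
\item $1$-Lipschitz $\mathcal C^2$ functions whose Hessian has operator norm at most $1$, for $d_2$;
\item $\mathcal C^3$ functions whose second and third partial derivatives are bounded by $1$, for $d_3$.
\end{itemize}
Note that $d_2\le d_W$. We write $F\in\dom D$ if $\E|F|^2+\int_\X\E|D_xF|^2\lambda(dx)<\infty$.

Put $\ell(v):=|v|^2\wedge|v|^3$. For a matrix $C$ and $p\in[1,2]$, define
\begin{align*}
\chi_1&:=|\cov(F)-C|,\\
\chi_2&:=\left(\int_\X\left(\int_\X\Big(2\norm{D_xF}_{L^{2p}}\norm{\DD_{x,y}F}_{L^{2p}}+\norm{\DD_{x,y}F}_{L^{2p}}^2\Big)\lambda(dx)\right)^p\lambda(dy)\right)^{1/p},\\
\chi_3&:=\int_\X\E\,\ell(D_xF)\,\lambda(dx),
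\end{align*}
and
\[
\theta:=\begin{cases}p&\text{if }1\le p\le 3/2,\\ p/(2p-2)&\text{if }3/2\le p\le2.\end{cases}
\]
Thus $1\le\theta\le p$, and $\theta>1$ for $p\in(1,2)$.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\eta$ be a Poisson measure on a $\sigma$-finite space $(\X,\lambda)$, let $F\in\dom D$ be $\R^m$-valued with $\E F=0$, and let $p\in[1,2]$. Then, with $C=I$,
\begin{align}
d_c(F,N)&\le c\big(\chi_1+\sqrt m\,\chi_2^{\theta}+m^{5/4}\chi_3\big),\label{eq:dc}\\
d_W(F,N)&\le c\big(\chi_1+\sqrt m\,\chi_2^{\theta}+m\,\chi_3\big).\label{eq:dW}
\end{align}
For every symmetric positive-semidefinite $C$ and $X\sim\mathcal N(0,C)$,
\begin{equation}\label{eq:d3}
d_3(F,X)\le c\,m^{3/2}\big(\chi_1+\chi_2^\theta+\chi_3\big).
\end{equation}
All three bounds remain true if the product $\norm{D_xF}_{L^{2p}}\norm{\DD_{x,y}F}_{L^{2p}}$ in $\chi_2$ is replaced by $\norm{D_xF}_{L^p}\norm{\DD_{x,y}F}_{L^\infty}$.
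\end{thm}

If $C$ is positive-definite, we may apply \eqref{eq:dc} and \eqref{eq:dW} to $C^{-1/2}F$. With $\kappa=\norm{C^{-1}}_{op}$, this multiplies $\chi_1$ and $\chi_2$ by at most $\kappa$, and $\chi_3$ by at most $\kappa\vee\kappa^{3/2}$. Hence
\begin{equation}\label{eq:generalC}
d_c(F,X)+d_W(F,X)\le c_{m,C}\big(\chi_1+\chi_2^\theta+\chi_3\big),
\end{equation}
where $c_{m,C}$ depends only on $m$ and on upper bounds for $\norm C_{op}$ and $\norm{C^{-1}}_{op}$.

\begin{rem}[Comparison with earlier bounds]
Theorem~1 of \cite{Tra24} bounds $d_2$ and $d_3$ by a multiple of $\zeta_1^{(p)}+\zeta_2^{(p)}+\zeta_3^{(p)}+\zeta_4^{(q)}$, for $p,q\in[1,2]$. These terms are coordinatewise versions of ours. From $|v|\le\sum_i|v_i|$, $\ell(v)\le|v|^{q+1}$ and the inequalities of Minkowski and H\"older, one gets
\[
\chi_1\le\zeta_1^{(p)},\qquad\chi_2\le\zeta_2^{(p)}+\zeta_3^{(p)},\qquad\chi_3\le\zeta_4^{(q)}.
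\]
Under the hypotheses of the $d_2$ bound in that theorem, we therefore have
\[
d_c(F,X)+d_W(F,X)\le c_{m,C}\Big(\zeta_1^{(p)}+\big(\zeta_2^{(p)}+\zeta_3^{(p)}\big)^\theta+\zeta_4^{(q)}\Big).
\]
For $m=1$, this shows that the three terms of the Wasserstein bound in \cite{Tra22} also control the Kolmogorov distance. See Remark~\ref{rem:TY} for a comparison with \cite{TY26}.

Unlike these papers, we do not compute the absolute constant. We also do not claim that the powers of $m$ are optimal. The bound of \cite[Thm.~1.2]{SY19} carries a factor $m^5$, whereas for independent sums the factor $m^{1/4}$ is classical \cite{Ben03} and the preprint \cite{Lin26} removes it altogether.
\end{rem}

\begin{rem}[The exponent $\theta$ is optimal for $p\ge3/2$]
Let $\lambda(\X)=t$, $Z=(\eta(\X)-t)/\sqrt t$ and $F=Z+a(Z^2-1)$, with $a=t^{-1/2}\log t$. Then $DF=t^{-1/2}(1+2aZ+at^{-1/2})$ and $\DD F=2a/t$. As $t\to\infty$, we get $\chi_1=O(a^2)$, $\chi_2=O(t^{1/p-1}\log t)$ and $\chi_3=O(t^{-1/2})$. So $\chi_1+\chi_2^{\theta'}+\chi_3=O(t^{-1/2})$ for every $\theta'>p/(2p-2)$. On the other hand, $\{F\le0\}=\{z_-\le Z\le z_+\}$ with $z_-\le-1/a$ and $z_+\sim a$. The classical Berry--Esseen theorem then gives $\p(F\le0)-\frac12\sim a/\sqrt{2\pi}$, so \eqref{eq:dc} fails with $\theta'$ in place of $\theta$.
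\end{rem}

\section{Applications}\label{sec:app}

We first give a general criterion, and then a finer result for the Gilbert graph.

\subsection{Stabilizing Functionals}

\begin{thm}\label{thm:stab}
Let $r\in(2,3]$, $t\ge1$ and $\lambda(\X)\le t$. Let $H$ be a square-integrable $\R^m$-valued functional of $\eta$ such that, for $\lambda$-a.e.\ $y$,
\begin{equation}\label{eq:stab}
\norm{D_yH}_{L^r}\le K\qquad\text{and}\qquad\int_\X\Big(\norm{\DD_{x,y}H}_{L^r}+\norm{\DD_{x,y}H}_{L^r}^2\Big)\lambda(dx)\le K.
\end{equation}
Suppose that $F=t^{-1/2}(H-\E H)$ has a positive-definite covariance matrix $C$, and let $X\sim\mathcal N(0,C)$. Then
\[
d_c(F,X)+d_W(F,X)\le c_1\,t^{1-r/2},
\]
where $c_1$ depends only on $K$, $m$ and upper bounds for $\norm C_{op}$ and $\norm{C^{-1}}_{op}$.
\end{thm}

By H\"older's inequality, the second condition in \eqref{eq:stab} holds if $\norm{\DD_{x,y}H}_{L^{r'}}$ and $\int_\X\p(\DD_{x,y}H\ne0)^{1/r-1/r'}\lambda(dx)$ are uniformly bounded for some $r'>r$. Under hypotheses of this form, the rate $t^{-1/2}$ in the convex distance thus needs moments of order $3+\epsilon$, where \cite{SY19} needs $6+\epsilon$.

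\subsection{The Gilbert Graph}

For $t\ge1$, let $\eta^t$ be a Poisson measure on $\R^d$ of intensity $t\,dx$, and let $\epsilon_t>0$. Fix convex bodies $W_1,\dots,W_m$ and exponents $\alpha_1,\dots,\alpha_m$ with $\alpha:=\min_i\alpha_i>-d/2$. Set
\[
\varrho_t:=t\epsilon_t^d,\qquad n_t:=t^2\epsilon_t^d,
\]
which are the orders of the mean degree and of the number of edges. Choose any $s_t>0$ such that $s_t^2/(n_t(1\vee\varrho_t))$ stays bounded away from $0$ and $\infty$. Let $F_t$ be the vector with components
\[
F_{t,i}:=\frac{L_{t,i}-\E L_{t,i}}{\epsilon_t^{\alpha_i}s_t},\qquad L_{t,i}:=\frac12\sum_{x,y\in\eta^t\cap W_i}\mathbf 1_{\{0<|x-y|<\epsilon_t\}}|x-y|^{\alpha_i}.
\]
This covers both vectors studied in \cite[Section~3]{Tra24}, where either the exponents or the domains vary. Define
\[
R_t:=\begin{cases}n_t^{-1/2}&\text{if }\alpha>-d/3,\\ n_t^{-1/2}\log n_t&\text{if }\alpha=-d/3,\\ n_t^{1+d/(2\alpha)}&\text{if }-d/2<\alpha<-d/3.\end{cases}
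\]

\begin{thm}\label{thm:gil}
Assume that $n_t\to\infty$. Let $C$ be positive-definite and $X\sim\mathcal N(0,C)$. There is a constant $c_1$ such that, for all large $t$,
\begin{equation}\label{eq:gilup}
d_c(F_t,X)+d_W(F_t,X)\le c_1\big(|\cov(F_t)-C|+t^{-1/2}+R_t\big).
\end{equation}
If $C$ is only positive-semidefinite, the same bound holds for $d_3(F_t,X)$. If $\alpha<-d/3$ and $\sup_t\varrho_t<\infty$, then there is $c_2>0$ such that, for all large $t$,
\begin{equation}\label{eq:gillow}
d_c(F_t,X)\ge c_2\,R_t\,(\log n_t)^{d/\alpha}.
\end{equation}
In \eqref{eq:gillow}, the matrix $C$ may depend on $t$ as long as it stays bounded.
\end{thm}

The covariance term in \eqref{eq:gilup} is estimated in \cite{RST17,Tra24}. Apart from that term, \cite{Tra24} obtains the rate $(t\wedge n_t)^{-1/2}$ in $d_2$ and $d_3$ for $\alpha>-d/4$. We obtain it in $d_c$ and $d_W$ for $\alpha>-d/3$. For $\alpha=-2d/5$ and $\varrho_t=1$, for example, the rate $t^{-1/5+o(1)}$ becomes $t^{-1/4}$.

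\begin{rem}
The exponent in Theorem~\ref{thm:stab} cannot be improved. For $r=3$, take $H=\eta(\X)$. For $r<3$, take $m=1$, $\varrho_t=1$, $W_1$ of unit volume and $H=\epsilon_t^{-\alpha}L_{t,1}$, whose variance is of order $t$ by \cite[Thm.~3.3]{RST17}. By \eqref{eq:gilD} below, condition \eqref{eq:stab} holds uniformly in $t$ whenever $r<d/|\alpha|$. Now let $d/|\alpha|\downarrow r$ in \eqref{eq:gillow}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, $c$ stands for absolute constants that may differ between occurrences. We start with the deterministic part of the argument.

Fix $T\ge1$. Let $\B$ be the space of bounded continuous functions $\R^m\to\R$ whose distributional Fourier transform is supported in $\{|k|\le T\}$. It is a translation-invariant Banach space under $\sn\cdot$, and its elements are smooth. Bernstein's inequality \cite[Ch.~3]{Nik75} says that each directional derivative $\partial_v$ maps $\B$ to itself, with $\sn{\partial_vf}\le T|v|\sn f$. For the translations $\tau_vf:=f(\cdot+v)$, this gives $\tau_v=\exp(\partial_v)$ and
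\begin{equation}\label{eq:bern}
\sn{\tau_vf-f}\le2(1\wedge T|v|)\sn f,\qquad f\in\B.
\end{equation}
Let $\mathfrak A$ be the norm-closed unital algebra of operators on $\B$ generated by the partial derivatives, with operator norm $\norm\cdot$. It is commutative. It contains the translations and the heat operators $G_s:=\E\,\tau_{\sqrt sN}=\exp(s\Delta/2)$. Since $\sn{\nabla f}=\sup_{|v|=1}\sn{\partial_vf}$, commutativity gives
\begin{equation}\label{eq:commute}
\sn{\nabla Af}\le\norm A\,\sn{\nabla f},\qquad A\in\mathfrak A.
\end{equation}
The formula $\nabla G_sf(z)=s^{-1/2}\E[f(z+\sqrt sN)N]$ and Bessel's inequality, applied to each entry of $\nabla^kf$, yield
\begin{equation}\label{eq:heat}
\sn{\nabla^{k+1}G_sf}\le s^{-1/2}\sn{\nabla^kf}\quad(k\ge0),\qquad\text{and hence}\qquad\sn{\nabla^2G_sf}\le\tfrac2s\sn f.
\end{equation}
Writing $[f]:=\sn f\wedge\sn{\nabla f}$, we obtain in particular
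\begin{equation}\label{eq:heat2}
\sn{\nabla^kG_sf}\le c\,s^{-k/2}[f],\qquad k=1,2,3,\quad0<s\le1.
\end{equation}

A \textbf{state} is a pair $\omega=(u,v)$ of functions in $L^2(\lambda;\R^m)$. For states $\omega$ and $\omega'=(u',v')$, and for $R\in\{1,T\}$, set
\begin{align*}
\Gamma(\omega)&:=\int u\,v^{\mathsf T}\,d\lambda,& V_R(\omega)&:=\int|u||v|(1\wedge R|v|)\,d\lambda,\\
\beta(\omega)&:=|\Gamma(\omega)-I|+V_T(\omega),&\rho(\omega,\omega')&:=\int\big(|u||v-v'|+|u-u'||v'|\big)\,d\lambda.
\end{align*}
Then $V_1\le V_T\le TV_1$. The map $v\mapsto|v|(1\wedge T|v|)$ is $2$-Lipschitz and bounded by $|v|$, so
\begin{equation}\label{eq:lip}
|\Gamma(\omega)-\Gamma(\omega')|\le\rho(\omega,\omega'),\qquad|V_T(\omega)-V_T(\omega')|\le2\rho(\omega,\omega').
\end{equation}
The \textbf{Stein operator} of the state $\omega$ acts on Lipschitz vector fields $\Phi:\R^m\to\R^m$ by
\[
\St_\omega\Phi(z):=\langle z,\Phi(z)\rangle-\int_\X\langle u_x,\Phi(z+v_x)-\Phi(z)\rangle\,\lambda(dx).
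\]
To invert it, we define for $a,b\in[0,1]$ the following elements of $\mathfrak A$:
\[
A_\omega(b):=\int_\X\int_0^1\partial_{u_x}\partial_{v_x}\tau_{\sigma bv_x}\,d\sigma\,\lambda(dx),\qquad K_\omega(a):=\int_a^1b\,\big(A_\omega(b)-\Delta\big)\,db.
\]
The first integrand has norm at most $T^2|u_x||v_x|$. Thus these are Bochner integrals, and $b\mapsto A_\omega(b)$ is norm-continuous. By the fundamental theorem of calculus,
\begin{equation}\label{eq:A}
b\,A_\omega(b)f(z)=\int_\X\langle u_x,\nabla f(z+bv_x)-\nabla f(z)\rangle\,\lambda(dx).
\end{equation}

\begin{lem}\label{lem:K}
Let $\omega,\omega'$ be states, $f\in\B$, $a\in[0,1)$ and $s=1-a^2$. Then
\begin{align}
\sn{K_\omega(a)f}&\le s\,\beta(\omega)\sn{\nabla^2f},\label{eq:K1}\\
\sn{(K_\omega(a)-K_{\omega'}(a))f}&\le\tfrac s2\,\rho(\omega,\omega')\sn{\nabla^2f},\label{eq:K2}\\
\sn{K_\omega(0)f-\tfrac12\langle\Gamma(\omega)-I,\nabla^2f\rangle}&\le V_1(\omega)\big(\sn{\nabla^2f}\vee\sn{\nabla^3f}\big).\label{eq:K3}
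\end{align}
Moreover, let $\beta_0:=1/24$. If $K\in\mathfrak A$ satisfies $\sn{Kf}\le s\beta_0\sn{\nabla^2f}$ for all $f\in\B$, then
\begin{equation}\label{eq:exp}
\norm{e^KG_{s/2}}\le2.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
(A_\omega(b)-\Delta)f=\langle\Gamma(\omega)-I,\nabla^2f\rangle+\int_\X\int_0^1(\tau_{\sigma bv_x}-1)\partial_{u_x}\partial_{v_x}f\,d\sigma\,\lambda(dx).
\]
By \eqref{eq:bern}, the integrand is bounded by $2|u_x||v_x|(1\wedge T|v_x|)\sn{\nabla^2f}$. By the mean value theorem, it is also bounded by $2|u_x||v_x|(1\wedge|v_x|)(\sn{\nabla^2f}\vee\sn{\nabla^3f})$. As $\int_a^1b\,db=s/2$, we get \eqref{eq:K1} and \eqref{eq:K3}.

The integrands in \eqref{eq:A} for $\omega$ and $\omega'$ differ by
\[
\langle u_x,\nabla f(z+bv_x)-\nabla f(z+bv'_x)\rangle+\langle u_x-u'_x,\nabla f(z+bv'_x)-\nabla f(z)\rangle.
\]
Hence $\sn{(A_\omega(b)-A_{\omega'}(b))f}\le\rho(\omega,\omega')\sn{\nabla^2f}$ for $b>0$, which gives \eqref{eq:K2}.

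For the last claim, \eqref{eq:heat} shows that $\norm{KG_{s/(2n)}}\le4n\beta_0$. By commutativity, $K^nG_{s/2}=(KG_{s/(2n)})^n$. Since $n^n\le e^nn!$, we conclude that $\norm{e^KG_{s/2}}\le\sum_{n\ge0}(4e\beta_0)^n\le2$.
\end{proof}

The next lemma solves the Stein equation. It is essential that its constants do not depend on $T$.

\begin{lem}\label{lem:stein}
Let $h\in\B$ and $\Sigma_h:=\frac12\nabla^2G_1h(0)$, so that $|\Sigma_h|\le c[h]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every state with $\beta(\omega)\le\beta_0$, there are a vector field $\Phi_\omega$ and a number $M_\omega$ such that
\begin{equation}\label{eq:stein}
\St_\omega\Phi_\omega=h-M_\omega.
\end{equation}
The field $\Phi_\omega$ is $cT[h]$-Lipschitz. For any two such states,
\begin{gather}
\sn{\Phi_\omega}\le c[h],\qquad\sn{\Phi_\omega-\Phi_{\omega'}}\le c[h]\,\rho(\omega,\omega'),\label{eq:Phi}\\
\big|M_\omega-\E h(N)-\langle\Gamma(\omega)-I,\Sigma_h\rangle\big|\le c[h]\big(V_1(\omega)+|\Gamma(\omega)-I|^2\big).\label{eq:M}
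\end{gather}
\item There is a Lipschitz vector field $\Phi_*$ with $\sn{\Phi_*}\le c[h]$ such that, for every state $\omega$,
\[
\sn{h-\E h(N)-\St_\omega\Phi_*}\le2\beta(\omega)\sn{\nabla h}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Define
\[
f_a^\omega:=e^{K_\omega(a)}G_{1-a^2}h,\qquad\Phi_\omega(z):=\int_0^1(\nabla f^\omega_a)(az)\,da,\qquad M_\omega:=f^\omega_0(0).
\]
As $\mathfrak A$ is commutative, $a\mapsto f_a^\omega$ is a $\mathcal C^1$ curve in $\B$, with derivative $-aA_\omega(a)f_a^\omega$ and with $f_1^\omega=h$. By \eqref{eq:A},
\[
\frac{d}{da}\big(f^\omega_a(az)\big)=\langle z,(\nabla f^\omega_a)(az)\rangle-\int_\X\big\langle u_x,(\nabla f^\omega_a)(a(z+v_x))-(\nabla f^\omega_a)(az)\big\rangle\,\lambda(dx).
\]
Integrating over $a\in[0,1]$ gives \eqref{eq:stein}.

Let $s=1-a^2>0$. From \eqref{eq:K1}, \eqref{eq:exp}, \eqref{eq:commute} and \eqref{eq:heat2} we get
\[
\sn{\nabla f_a^\omega}\le2\sn{\nabla G_{s/2}h}\le c\,s^{-1/2}[h].
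\]
Since $(1-a^2)^{-1/2}$ is integrable on $[0,1]$, the first bound in \eqref{eq:Phi} follows. So does the Lipschitz bound, because $\nabla f_a^\omega$ is $T\sn{\nabla f_a^\omega}$-Lipschitz by Bernstein's inequality.

With $K=K_\omega(a)$ and $K'=K_{\omega'}(a)$, we can write
\[
f_a^\omega-f_a^{\omega'}=\Big(\int_0^1e^{\sigma K+(1-\sigma)K'}G_{s/2}\,d\sigma\Big)\big((K-K')G_{s/4}\big)\,G_{s/4}h.
\]
The first factor has norm at most $2$ by \eqref{eq:exp}. The second has norm at most $4\rho(\omega,\omega')$ by \eqref{eq:K2} and \eqref{eq:heat}. Hence $\sn{\nabla(f_a^\omega-f_a^{\omega'})}\le c\,s^{-1/2}[h]\rho(\omega,\omega')$, and integration in $a$ proves the second bound in \eqref{eq:Phi}.

Now let $K=K_\omega(0)$. Taylor's formula for the exponential gives
\[
f_0^\omega=G_1h+KG_1h+\Big(\int_0^1(1-\sigma)e^{\sigma K}G_{1/2}\,d\sigma\Big)(KG_{1/4})^2h.
\]
Evaluate this at $0$. The first term equals $\E h(N)$. By \eqref{eq:K3} and \eqref{eq:heat2}, the second term differs from $\langle\Gamma-I,\Sigma_h\rangle$ by at most $cV_1[h]$. The same two estimates show that $\sn{KG_{1/4}f}\le c(|\Gamma-I|+V_1)[f]$ for all $f\in\B$. Applying this twice and using \eqref{eq:exp}, we bound the third term by $c(|\Gamma-I|+V_1)^2[h]$. As $V_1\le\beta_0\le1$, this proves \eqref{eq:M}.

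(ii) Put $f_a:=G_{1-a^2}h$ and $\Phi_*(z):=\int_0^1(\nabla f_a)(az)\,da$. This field is bounded by $c[h]$ and Lipschitz, as above. The derivative of $f_a$ in $a$ is $-a\Delta f_a$, so the computation leading to \eqref{eq:stein} now gives
\[
h(z)-\E h(N)-\St_\omega\Phi_*(z)=\int_0^1a\,\big((A_\omega(a)-\Delta)f_a\big)(az)\,da.
\]
By the proof of \eqref{eq:K1} and by \eqref{eq:heat}, the integrand is at most $2\beta(\omega)\,a(1-a^2)^{-1/2}\sn{\nabla h}$ in absolute value. Finally, $\int_0^1a(1-a^2)^{-1/2}da=1$.
\end{proof}

We now return to the vector $F$ of Theorem~\ref{thm:main}, and assume without loss of generality that $\chi_2<\infty$. Consider the random state $\omega(\eta)=(u,v)$ given by
\[
u_x:=-D_xL^{-1}F,\qquad v_x:=D_xF,
\]
where we fix jointly measurable versions. By \eqref{eq:cov}, this is a state for almost every configuration. By the Mecke formula, $\omega(\eta+\delta_y)$ is then a state $\p\otimes\lambda$-almost everywhere. From now on, $\Gamma$, $V_R$ and $\beta$ without argument are evaluated at $\omega(\eta)$, and
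\[
\xi_y:=\rho\big(\omega(\eta),\omega(\eta+\delta_y)\big)=\int_\X\big(|u_x||D_yv_x|+|D_yu_x||v_x+D_yv_x|\big)\,\lambda(dx).
\]

\begin{lem}\label{lem:mom}
We have $\E\Gamma=\cov(F)$ and
\begin{equation}\label{eq:mom}
\int\E\,\ell(u)\,d\lambda\le2\chi_3,\qquad\E V_1\le3\chi_3,\qquad\int\E\,\xi^p\,d\lambda\le\chi_2^p.
\end{equation}
If a random field $(w_y)_{y\in\X}$ satisfies $\int\E\,\ell(w)\,d\lambda\le2\chi_3$ and $\int\E|w|^2d\lambda\le Q$ for some $Q\ge1$, then
\begin{equation}\label{eq:interp}
\int\E\big[(1\wedge|w|)\,\xi\big]\,d\lambda\le\sqrt Q\,\chi_2^\theta+2\chi_3.
\end{equation}
\end{lem}

\begin{proof}
The identity follows from \eqref{eq:cov}, and the first bound in \eqref{eq:mom} from \eqref{eq:ell}. The second bound follows from the first, since $|u||v|(1\wedge|v|)\le\ell(u)+\ell(v)$. By Minkowski's integral inequality, H\"older's inequality and \eqref{eq:contr}, $\norm{\xi_y}_{L^p}$ is at most the inner integral in the definition of $\chi_2$. This holds for either version of $\chi_2$ and gives the third bound.

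For $p=1$, inequality \eqref{eq:interp} is now immediate. Otherwise let $p'=p/(p-1)$ and $I_k:=\int\E(1\wedge|w|)^kd\lambda$. By H\"older's inequality, the left side of \eqref{eq:interp} is at most $\chi_2I_{p'}^{1/p'}$. If $p\le3/2$, then $I_{p'}\le I_3\le2\chi_3$, and Young's inequality gives the claim. If $p>3/2$, then $2\le p'<3$ and $I_{p'}\le I_2^{3-p'}I_3^{p'-2}$. Since $\theta=p'/2$ in this case,
\[
\chi_2I_{p'}^{1/p'}\le\big(Q^{(3-p')/2}\chi_2^{\theta}\big)^{2/p'}(2\chi_3)^{1-2/p'}\le\sqrt Q\,\chi_2^\theta+2\chi_3.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:band}
Let $C=I$, and suppose that $\chi_1\le\sqrt m$ and $0<\chi_3\le\beta_0/12$. Take $T:=\beta_0/(12\chi_3)$. Then, for all $h\in\B$,
\[
|\E h(F)-\E h(N)|\le c\,[h]\,\delta,\qquad\text{where }\delta:=\chi_1+\sqrt m\,\chi_2^\theta+\chi_3.
\]
\end{prop}

\begin{proof}
\textit{Step 1: a cutoff.} For a state $\omega$, let $\psi(\omega):=1\wedge(2-2\beta(\omega)/\beta_0)_+$. This equals $1$ if $\beta(\omega)\le\beta_0/2$ and vanishes if $\beta(\omega)\ge\beta_0$. By \eqref{eq:lip}, $|\psi(\omega)-\psi(\omega')|\le c\rho(\omega,\omega')$. With $J:=\psi(\omega(\eta))$, we claim that
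\begin{equation}\label{eq:cut}
\E\big[(1-J)(1+\beta)\big]+\E\big[J\,|\Gamma-I|^2\big]\le c\,\delta.
\end{equation}
Let $Z':=|\Gamma-\E\Gamma|+|V_T-\E V_T|$ and $Z:=\chi_1+Z'$. By \eqref{eq:lip}, we have $|D_y\Gamma|\le\xi_y$ and $|D_yV_T|\le2\xi_y$. The $p$-Poincar\'e inequality \eqref{eq:ppoin} and \eqref{eq:mom} therefore give $\norm{Z'}_{L^p}\le6\chi_2$. Distinguishing whether $Z'\le\chi_1$ or not, and using $1\le\theta\le p\le 2$, we find
\[
\E[Z\wedge Z^2]\le2\chi_1+\E(2Z')^\theta\le c\,\delta.
\]
The choice of $T$ ensures that $\E V_T\le3T\chi_3=\beta_0/4$, so $\beta\le Z+\beta_0/4$. On $\{J<1\}$ we thus have $Z>\beta_0/4$, and hence $1+\beta\le c(Z\wedge Z^2)$. On $\{J>0\}$ we have $|\Gamma-I|\le1\wedge Z$, and hence $|\Gamma-I|^2\le Z\wedge Z^2$. This proves \eqref{eq:cut}.

\textit{Step 2: integration by parts.} Let $\Psi_\omega$ be one of the two families
\[
\psi(\omega)\Phi_\omega\qquad\text{or}\qquad(1-\psi(\omega))\Phi_*,
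\]
where the first is understood to be $0$ when $\psi(\omega)=0$. By Lemma~\ref{lem:stein}, these fields are Lipschitz uniformly in $\omega$, and for all states
\begin{equation}\label{eq:Psi}
\sn{\Psi_\omega}\le c[h],\qquad\sn{\Psi_\omega-\Psi_{\omega'}}\le c[h]\big(1\wedge\rho(\omega,\omega')\big).
\end{equation}
Set $U:=\Psi_{\omega(\eta)}(F)$. This is a bounded functional of $\eta$; its measurability follows from the exponential series and Fubini's theorem. Its add-one cost is
\[
D_yU=\big(\Psi_{\omega(\eta)}(F+v_y)-\Psi_{\omega(\eta)}(F)\big)+\big(\Psi_{\omega(\eta+\delta_y)}-\Psi_{\omega(\eta)}\big)(F+v_y).
\]
The first summand is bounded by a deterministic multiple of $|v_y|$. By \eqref{eq:Psi}, the second is bounded by $c[h](1\wedge\xi_y)$. As $(1\wedge\xi)^2\le\xi^p$, it follows that $U\in\dom D$. By \eqref{eq:cov}, $\E\langle F,U\rangle=\E\int\langle u_y,D_yU\rangle\lambda(dy)$. The first summand of $D_yU$ produces exactly the integral in the Stein operator, and therefore
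\[
\big|\E\big[(\St_{\omega(\eta)}\Psi_{\omega(\eta)})(F)\big]\big|\le c[h]\int\E\big[|u|(1\wedge\xi)\big]\,d\lambda.
\]
Now $|u|(1\wedge\xi)\le(1\wedge|u|)\xi+\ell(u)$. Also, by \eqref{eq:cov},
\begin{equation}\label{eq:u2}
\int\E|u|^2d\lambda\le\E|F|^2\le m+\sqrt m\,\chi_1\le2m.
\end{equation}
Lemma~\ref{lem:mom}, with $w=u$, thus yields
\begin{equation}\label{eq:ibp}
\big|\E\big[(\St_{\omega(\eta)}\Psi_{\omega(\eta)})(F)\big]\big|\le c[h]\,\delta.
\end{equation}

\textit{Step 3: conclusion.} Write $M:=M_{\omega(\eta)}$ on $\{J>0\}$ and $M:=0$ otherwise. Then
\[
\E h(F)-\E h(N)=\E\big[J(h(F)-M)\big]+\E\big[J(M-\E h(N))\big]+\E\big[(1-J)(h(F)-\E h(N))\big].
\]
We bound the absolute values of the three terms. The first is at most $c[h]\delta$, by \eqref{eq:stein} and by \eqref{eq:ibp} for the first family. By \eqref{eq:M}, the second is at most
\[
c[h]\Big(|\E\Gamma-I|+\E\big[(1-J)|\Gamma-I|\big]+\E V_1+\E\big[J|\Gamma-I|^2\big]\Big),
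\]
which is at most $c[h]\delta$ by Lemma~\ref{lem:mom} and \eqref{eq:cut}. The third is at most $2\sn h\E[1-J]\le c\sn h\delta$. By Lemma~\ref{lem:stein}(ii), and by \eqref{eq:ibp} for the second family, it is also at most
\[
c[h]\delta+2\sn{\nabla h}\E[(1-J)\beta]\le c\sn{\nabla h}\delta.
\]
Hence the third term is at most $c[h]\delta$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Reduction and smoothing.} Let $C=I$. We always have $d_c\le1$ and $d_W\le\E|F|+\E|N|\le3(\sqrt m\vee\chi_1)$. So \eqref{eq:dc} and \eqref{eq:dW} are trivial unless $\chi_1<\sqrt m$ and $\chi_3\le\beta_0/12$, which we now assume. Then $\cov(F)\ne0$, so $\chi_3>0$ by \eqref{eq:ppoin}, and Proposition~\ref{prop:band} applies.

Let $q$ be the squared modulus of the unitary Fourier transform of $k\mapsto\sqrt2\cos(\pi k)\mathbf 1_{\{|k|\le1/2\}}$. By Plancherel's theorem, $q$ is a probability density with second moment $\pi^2$. Its characteristic function vanishes outside $[-1,1]$. Let $Y$ be $\sqrt m/T$ times a vector of $m$ independent variables with density $q$, independent of $(F,N)$. The characteristic function of $Y$ vanishes outside $\{|k|\le T\}$, and
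\[
\norm Y_{L^2}=\pi m/T\le c\,m\chi_3.
\]
For a bounded Borel function $h$, the function $z\mapsto\E h(z+Y)$ belongs to $\B$. Its supremum norm and Lipschitz constant do not exceed those of $h$. Hence
\begin{equation}\label{eq:smoothed}
|\E h(F+Y)-\E h(N+Y)|\le c\,\big(\sn h\wedge\operatorname{Lip}(h)\big)\,\delta.
\end{equation}

\textit{The Wasserstein distance.} By truncation, it is enough to test against bounded $1$-Lipschitz functions. Thus \eqref{eq:smoothed} gives $d_W(F,N)\le c\delta+2\E|Y|$, which proves \eqref{eq:dW}.

\textit{The convex distance.} We follow the classical smoothing argument of \cite[\S11]{BR76}. Let $\nu(A):=\p(F\in A)-\p(N\in A)$ and $r:=2\norm Y_{L^2}$, so that $\kappa:=\p(|Y|\le r)\ge3/4$. For a compact convex set $A$, let $A^r$ be its closed $r$-neighbourhood, and let $A^{-r}$ be the set of centres of closed balls of radius $r$ contained in $A$. Both sets are convex. Ball's bound on Gaussian surface area \cite{Bal93} (see also \cite{Ben03}) implies that $\p(N\in A^{2r}\setminus A^{-2r})\le c\,m^{1/4}r$. For $|y|\le r$ we have
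\[
A^{-2r}\subset A^{-r}-y\subset A\subset A^r-y\subset A^{2r},
\]
and therefore
\[
\nu(A^r-y)\ge\nu(A)-c\,m^{1/4}r,\qquad-\nu(A^{-r}-y)\ge-\nu(A)-c\,m^{1/4}r.
\]
For $|y|>r$, both left sides are at least $-d_c(F,N)$. Since $|\E\,\nu(A^{\pm r}-Y)|\le c\delta$ by \eqref{eq:smoothed}, it follows that
\[
\kappa|\nu(A)|\le c\delta+c\,m^{1/4}r+(1-\kappa)\,d_c(F,N).
\]
By inner regularity, and because convex hulls of compact sets are compact, the supremum of $|\nu(A)|$ over compact convex $A$ equals $d_c(F,N)$. As $2\kappa-1\ge1/2$, we obtain \eqref{eq:dc}.

\textit{The $d_3$ distance.} Let $C$ be positive-semidefinite, let $X$ be independent of $\eta$, and let $h$ be a test function for $d_3$. We interpolate as in \cite{PZ10,Tra24}. For $s\in(0,1)$, the matrix-valued function
\[
g(z):=m^{-3/2}\,\E\,\nabla^2h(\sqrt sz+\sqrt{1-s}X)
\]
is $1$-Lipschitz and satisfies $|g|\le1$. Gaussian integration by parts and \eqref{eq:cov} give
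\[
\frac d{ds}\E h(\sqrt sF+\sqrt{1-s}X)=\frac{m^{3/2}}2\,\E\left[\int_\X\int_0^1\langle u_xv_x^{\mathsf T},g(F+\sigma v_x)\rangle\,d\sigma\,\lambda(dx)-\langle C,g(F)\rangle\right].
\]
The expectation on the right is bounded in absolute value by $2\E V_1+\chi_1+|\E\langle\Gamma-\E\Gamma,g(F)\rangle|$.

To treat the last term, we integrate by parts once more. Let $w_y:=-D_yL^{-1}g(F)$. Since $|D_yg(F)|\le2\wedge|v_y|$, the estimates \eqref{eq:cov}--\eqref{eq:ell} show that $|w|\le2$, $\int\E\,\ell(w)d\lambda\le2\chi_3$ and $\int\E|w|^2d\lambda\le1$. Let $\Gamma_n$ be the projection of $\Gamma$ onto the ball of radius $n$. Then $|D_y\Gamma_n|\le\xi_y\wedge2n$, so $\Gamma_n\in\dom D$. By \eqref{eq:cov} and \eqref{eq:interp},
\[
|\E\langle\Gamma_n-\E\Gamma_n,g(F)\rangle|\le\int\E\big[|w|\,\xi\big]\,d\lambda\le2\chi_2^\theta+4\chi_3.
\]
As $\Gamma$ is integrable, we may let $n\to\infty$. Integrating over $s$ proves \eqref{eq:d3}.
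\end{proof}

\begin{rem}\label{rem:TY}
The proofs of \eqref{eq:dc} and \eqref{eq:dW} work with $\chi_3$ replaced by any positive number for which the first two bounds in \eqref{eq:mom} hold. By the Cauchy--Schwarz inequality, \eqref{eq:u2} and \eqref{eq:contr}, one such number is $(2m\int\E|D_xF|^4\lambda(dx))^{1/2}$. Taking $m=1$ and $p=2$, we see that the terms $\hat\gamma_5$ and $\hat\gamma_6$ can be dropped from the Kolmogorov bound of \cite[Thm.~2.1]{TY26}, at the cost of an absolute factor.
\end{rem}

\section{Proofs of Theorems~\ref{thm:stab} and~\ref{thm:gil}}\label{sec:proofapp}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $\lambda$ is finite, \eqref{eq:stab} implies that $F\in\dom D$. Take $p=r/2\le3/2$, so that $\theta=p$. The inner integral in $\chi_2$ is at most $(2K^2+K)/t$, whence $\chi_2^\theta\le(2K^2+K)^{r/2}t^{1-r/2}$. As $\ell(v)\le|v|^r$, we also have $\chi_3\le K^rt^{1-r/2}$. Finally $\chi_1=0$, and the claim follows from \eqref{eq:generalC}.
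\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gil}]
We drop the index $t$, and write $\lesssim$ for inequalities up to a factor that does not depend on $t$. Take $\X=\bigcup_iW_i$ and $\lambda(dx)=t\,dx$, and note that $s^2\asymp t\varrho(1\vee\varrho)$.

\textit{Upper bound.} Let $g(z):=|z|^{\alpha\wedge0}\mathbf 1_{\{0<|z|<1\}}$, which belongs to $L^1(\R^d)\cap L^2(\R^d)$. For $f\ge0$, let $S_x(f):=\sum_{y\in\eta^t}f((y-x)/\epsilon)$. The $k$-th cumulant of this variable is $\varrho\int f^k$. From the definition of $F$,
\begin{equation}\label{eq:gilD}
|D_xF|\le\sqrt m\,s^{-1}S_x(g),\qquad|\DD_{x,y}F|\le\sqrt m\,s^{-1}g\big((y-x)/\epsilon\big).
\end{equation}
In particular, $\E|D_xF|^2\lesssim s^{-2}(\varrho+\varrho^2)\lesssim1/t$, so $F\in\dom D$ by \eqref{eq:ppoin}. We use the second version of $\chi_2$, with $p=2$. Its inner integral is $\lesssim s^{-2}\varrho(1\vee\varrho)\lesssim1/t$, and so $\chi_2\lesssim t^{-1/2}$.

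To bound $\chi_3$, let $g_1:=g\mathbf 1_{\{g\le s\}}$ and $g_2:=g-g_1$. Since $\int g_2\le s^{-1}\int g^2$, the cumulant formula gives
\[
\E S_x(g_1)^3\lesssim\varrho\int g_1^3+\varrho^2+\varrho^3,\qquad\E S_x(g_2)^2\lesssim\varrho\int g_2^2+\varrho^2s^{-2}.
\]
Using $\ell(a+b)\le8(a^3+b^2)$ for $a,b\ge0$, and then $\sqrt n\lesssim s$, we obtain
\[
\chi_3\lesssim n\int\ell(g/s)+t(\varrho^2+\varrho^3)s^{-3}+t\varrho^2s^{-4}\lesssim n\int\ell(g/\sqrt n)+t^{-1/2}.
\]
If $\alpha\ge0$, then $g\le1$ and the first term on the right is $\lesssim n^{-1/2}$. If $\alpha<0$, put $r:=d/|\alpha|>2$. The set $\{g>a\}$ has volume proportional to $a^{-r}$ for $a\ge1$, so
\[
n\int\ell(g/\sqrt n)\lesssim n^{-1/2}\int_1^{\sqrt n}a^{2-r}\,da+\int_{\sqrt n}^\infty a^{1-r}\,da\lesssim R_t.
\]
The upper bounds now follow from \eqref{eq:generalC} and \eqref{eq:d3}.

\textit{Lower bound.} Here $s\asymp\sqrt n$ and $\epsilon\to0$. Choose $i$ with $\alpha_i=\alpha$, and put $b:=\epsilon(2s\log n)^{1/\alpha}$. Then $b<\epsilon$ for large $t$, and
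\[
t^2b^d\asymp R_t(\log n)^{d/\alpha}\to0.
\]
Write $L_{t,i}/(\epsilon^\alpha s)=L'+L''$, where $L''$ collects the edges shorter than $b$. Each such edge contributes at least $2\log n$, and $\E L''\lesssim t^2b^d\log n\to0$. The first bound in \eqref{eq:gilD} also holds for $L'$, so $L'$ has bounded variance by \eqref{eq:ppoin}. Thus the event $E_1:=\{L'-\E L'\ge-\frac12\log n\}$ has probability at least $1/2$ for large $t$.

The body $W_i$ contains $\gtrsim b^{-d}$ disjoint cubes of diameter $b/2$. Since $tb^d$ is bounded, each of them contains two points with probability $\gtrsim(tb^d)^2$, independently of the others. Hence $E_2:=\{L''>0\}$ has probability $\gtrsim t^2b^d$. Both events are increasing, so the Harris--FKG inequality \cite[Thm.~20.4]{LP18} gives $\p(E_1\cap E_2)\ge\p(E_1)\p(E_2)\gtrsim t^2b^d$.

On $E_1\cap E_2$ we have $F_i>\log n$ for large $t$. On the other hand, $\p(X_i>\log n)$ decays faster than every power of $n$. Testing against the half-space $\{z_i>\log n\}$ proves \eqref{eq:gillow}.
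\end{proof}

\appendix
\section{Facts from Malliavin calculus}\label{sec:appendix}

All operators act on vectors and matrices entry by entry. We refer to \cite{LP18,LPS16} for background.

\textbf{Mecke formula.} For measurable $f\ge0$, one has $\E\int f(x,\eta)\,\eta(dx)=\int\E f(x,\eta+\delta_x)\,\lambda(dx)$. Hence a set of configurations that is almost surely avoided by $\eta$ is almost surely avoided by $\eta+\delta_x$, for $\lambda$-a.e.\ $x$.

\textbf{The operator $L^{-1}$.} If $G$ is square-integrable with chaos expansion $G=\E G+\sum_{n\ge1}I_n(g_n)$, then $L^{-1}G:=-\sum_{n\ge1}n^{-1}I_n(g_n)$. For $G,U\in\dom D$, the relation $D_xI_n(g_n)=nI_{n-1}(g_n(x,\cdot))$ and the isometry of the integrals $I_n$ give
\begin{equation}\label{eq:cov}
\E\langle G-\E G,U\rangle=\E\int\langle-DL^{-1}G,DU\rangle\,d\lambda,\qquad\int\E|DL^{-1}G|^2d\lambda\le\E|G-\E G|^2.
\end{equation}

\textbf{Mehler's formula.} Let $\eta_s$ be the sum of an $s$-thinning of $\eta$ and an independent Poisson measure of intensity $(1-s)\lambda$. Then $\eta_s$ has the same law as $\eta$. With $P_sG:=\E[G(\eta_s)\,|\,\eta]$, it is shown in \cite[Section~3]{LPS16} that, almost everywhere,
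\[
-D_xL^{-1}G=\int_0^1P_sD_xG\,ds,\qquad-\DD_{x,y}L^{-1}G=\int_0^1s\,P_s\DD_{x,y}G\,ds.
\]
By Jensen's inequality, for $r\in[1,\infty]$ and almost all $x,y$,
\begin{equation}\label{eq:contr}
\norm{D_xL^{-1}G}_{L^r}\le\norm{D_xG}_{L^r},\qquad\norm{\DD_{x,y}L^{-1}G}_{L^r}\le\norm{\DD_{x,y}G}_{L^r}.
\end{equation}
The function $v\mapsto|v|^3/(1+|v|)$ is convex and lies between $\ell/2$ and $\ell$. So Jensen's inequality also gives
\begin{equation}\label{eq:ell}
\E\,\ell(D_xL^{-1}G)\le2\,\E\,\ell(D_xG).
\end{equation}

\textbf{The $p$-Poincar\'e inequality.} For integrable $G$ and $p\in[1,2]$,
\begin{equation}\label{eq:ppoin}
\E|G-\E G|^p\le2^{2-p}\int_\X\E|D_xG|^p\,\lambda(dx).
\end{equation}
For real-valued $G$, see \cite[Remark~4.4]{Tra22}. For vector-valued $G$, apply the real case to $\langle z,G\rangle$ and average over a standard Gaussian vector $z$.

\end{document}
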